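\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\A{{\mathcal A}}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathbb T}}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\title[On the first chromatic cohomology group]{On the first chromatic cohomology group\\ and cocycles with values in a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{quotation}
ABSTRACT.
Let $G$ be a simple graph with $v$ vertices and let $\A_3=\Z[x]/(x^3)$.
Pabiniak, Przytycki and Sazdanovi\'c expressed the chromatic cohomology
groups $H^{0,2v-3}_{\A_3}(G)$ and $H^{1,2v-3}_{\A_3}(G)$ through the
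cohomology of a cell complex $X_{\Delta,4}(G)$. We give a short proof of
their theorem. A $0$-cochain is a symmetric function of three vertices, and
the cocycle condition reduces to one identity for paths of length two, which
contains both the triangle and the square relations of $X_{\Delta,4}(G)$.
With values in a circle, the two groups of cocycles differ by a torus, so
they have the same group of components. This group is the torsion in
question. The method also confirms the conjecture of the same authors on the
width of the torsion of $H^{1,*}_{\A_3}(K_n)$.
\end{quotation}

\tableofcontents

\section{Introduction}

In 2004, L.~Helme-Guizon and Y.~Rong \cite{H-R-1} lifted the chromatic
polynomial of a graph to a bigraded cohomology theory, taking Khovanov
homology of links \cite{Kh} as their model. Their construction applies to
each of the algebras $\A_m=\Z[x]/(x^m)$ \cite{H-R-2}. Its torsion was
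studied in \cite{H-P-R}, and Przytycki \cite{Pr} related the cohomology of a
polygon to Hochschild homology. Over $\A_2$ the theory is now known to be
determined by the chromatic polynomial \cite{L-S}. Over $\A_3$ it is
stronger. This was shown by Pabiniak, Przytycki and Sazdanovi\'c
\cite{P-P-S}, who also realized arbitrary torsion in it; further examples
appear in \cite{S-S}. The main theorem\footnote{Numbered statements of
\cite{P-P-S} are cited from the arXiv version of 2006.} of \cite{P-P-S}
computes the cohomology in degree $2v-3$ from a cell complex $X_{\Delta,4}$
made of the triangles and squares of the graph.

The original proof, the only one we know of, works with generators and
relations. It passes to homology, splits the two chain groups into seven and
four summands, carries out five steps of elimination, and returns to
cohomology by the universal coefficient theorem. In this paper we only solve
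the equation $df=0$. This is enough, because the torsion of the first
cohomology is the group of components of the group of circle-valued
$0$-cocycles. The equation is easy to solve once $f$ is written as a
symmetric function of three vertices. The differential is then given by one
formula, and the solutions are governed by one identity for paths of length
two. Triples of vertices spanning one, two or three edges are handled
together, and so are squares with and without diagonals.

The path identity has predecessors. It is dual to the relations found in
Steps 4 and 5 of the proof in \cite[Section 4]{P-P-S}. A similar elimination
over $\Z_2$ was performed by De Loera, Hillar, Malkin and Omar
\cite{D-H-M-O} in their study of algebraic certificates of
non-$3$-colorability. In that setting Li, Lowenstein and Omar \cite{L-L-O}
noticed that paths of length two can take the place of triangles and
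squares. The passage to circle coefficients is a standard instance of
Pontryagin duality, and our rank computation, like that of \cite{P-P-S}, uses
the Euler characteristic. What we contribute is the short argument obtained
by combining these ideas on the side of cocycles.

In the second section we recall the definitions and explain the role of the
circle. The third section illustrates the method for $\A_2$. The fourth
contains the proof of the main theorem (Theorem \ref{main}) and two
corollaries. Finally, in the fifth section, we prove Conjecture 8.6 of
\cite{P-P-S} on complete graphs. The only outside fact needed for the main
theorem is the Smith normal form of an integer matrix.

\section{Basic facts about chromatic cohomology and its torsion}

Throughout, $G$ is a finite simple graph with vertex set $V$, with $v$
vertices and $E$ edges. We write $a\sim b$ if $ab$ is an edge.

\subsection{Enhanced states}

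\begin{definition}[\cite{H-R-1,H-R-2}]
An enhanced state is a set $s$ of edges together with a weight $x^k$,
$0\le k<m$, on each component of the graph with vertex set $V$ and edge set
$s$. Its degree is the sum of the exponents. The group $C^{i,j}_{\A_m}(G)$ is
freely generated by the enhanced states with $i$ edges and degree $j$.

Fix an order of the edges. The differential $d$ is the sum, over $e\notin s$,
of the operations of adding $e$, with sign $(-1)^{\#\{e'\in s\,:\,e'<e\}}$.
If $e$ joins two components, their weights are multiplied in $\A_m$, and the
term is dropped when the product is zero. Otherwise the weights are kept.
The cohomology of this complex is $H^{i,j}_{\A_m}(G)$.
\end{definition}

For an abelian group $M$, let $H^{i,j}_{\A_m}(G;M)$ be the cohomology of the
complex tensored with $M$. A cochain is then an $M$-valued function on
enhanced states. If $f$ is a $0$-cochain and $S$ has one edge, then $(df)(S)$
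is the sum of the values of $f$ on the edgeless states which become $S$ when
this edge is added.

\subsection{From the integers to the circle}

Let $\T=\mathbb R/\Z$, and let $\pi_0K$ denote the group of connected
components of a compact group $K$.

\begin{proposition}\label{circle}
If $C^0\stackrel{d}{\to}C^1\to C^2\to\cdots$ is a complex of finitely
generated free abelian groups, then $\tor H^1(C)\cong\pi_0H^0(C;\T)$.
\end{proposition}

\begin{proof}
The quotient of $\coker d$ by $H^1(C)$ embeds in $C^2$, so these two groups
have the same torsion. Choose bases in which $d$ is diagonal, with nonzero
entries $n_1,\dots,n_r$ (Smith normal form). The torsion of $\coker d$ is
$\Z_{n_1}\oplus\dots\oplus\Z_{n_r}$, and the kernel of $d$ over $\T$ is the
product of this same group with a torus.
\end{proof}

\section{The case of $\A_2$}

We begin with the easier of the two computations in \cite{P-P-S}. It is not
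used later, but its proof shows the pattern we shall follow.

\begin{theorem}[{\cite[Theorem 3.1]{P-P-S}}]
If $G$ has $p_0$ components, of which $p_0^{bi}$ are bipartite, then
\begin{enumerate}
\item[(0)] $H^{0,v-1}_{\A_2}(G)\cong\Z^{p_0^{bi}}$,
\item[(1)] $H^{1,v-1}_{\A_2}(G)\cong
\Z^{E-v+p_0^{bi}}\oplus\Z_2^{p_0-p_0^{bi}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
In degree $v-1$ there is one edgeless state for each vertex (the vertex of
weight $1$), one state for each edge, and no other state. A $0$-cocycle is a
function $f\colon V\to M$ with $f(a)+f(b)=0$ for $a\sim b$. On each component
it is determined by one value. This value is arbitrary if the component is
bipartite, and is any element killed by $2$ otherwise. Taking $M=\Z$ gives
(0). Taking $M=\T$ gives the torsion in (1), by Proposition \ref{circle}. The
rank follows since the Euler characteristic is $v-E$.
\end{proof}

\section{The groups $H^{0,2v-3}_{\A_3}(G)$ and $H^{1,2v-3}_{\A_3}(G)$}

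The cell complex $X=X_{\Delta,4}(G)$ of \cite{P-P-S} is defined as follows.
Identify all vertices of $G$ to one point and attach a $2$-cell along every
$4$-cycle. For every triangle, with edges $\vec e_1,\vec e_2,\vec e_3$
oriented around it, attach two more $2$-cells, whose boundaries are two of
the three chains $2\vec e_i-\vec e_j-\vec e_k$, $\{i,j,k\}=\{1,2,3\}$. These
three chains add up to zero, so the choice does not affect cohomology.

Let $t_k$ be the number of three-element sets of vertices spanning exactly
$k$ edges, and let $sq$ be the number of $4$-cycles. Let $d_2$ and
$d_{\ge3}$ count the ordered pairs of vertices at distance two and at
distance at least three (possibly infinite). Put
$$N=t_0+\tfrac{d_2}{2}+d_{\ge3}.$$

\begin{theorem}[{\cite[Theorem 4.1]{P-P-S}}]\label{main}
For every simple graph $G$:
\begin{enumerate}
\item[(0)] $H^{0,2v-3}_{\A_3}(G)\cong H^1(X;\Z)\oplus\Z^N$, and this group
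is free.
\item[(1)] $H^{1,2v-3}_{\A_3}(G)\cong
H^2(X;\Z)\oplus\Z^{\,t_2-\frac{d_2}{2}-sq}$.
\end{enumerate}
As in \cite{P-P-S}, the exponent in (1) may be negative. The formula means
that the two cohomology groups have isomorphic torsion and that their ranks
differ by this exponent.
\end{theorem}

We first write down the cocycles on both sides, then compare them in the
Main Lemma, and deduce the theorem by taking $M=\Z$ and $M=\T$.

\subsection{The two kinds of cocycles}

Since $X$ has one vertex, $H^1(X;M)$ is the group of cellular $1$-cocycles.
These are the $M$-valued functions $\alpha$ on ordered pairs of adjacent
vertices such that
\begin{align}
\alpha(a,b)&=-\alpha(b,a)
  &&\text{for every edge } ab,\tag{A}\label{A}\\
\alpha(a,b)+\alpha(b,c)&=2\alpha(c,a)
  &&\text{for every triangle } abc,\tag{T}\label{T}\\
\alpha(a,b)+\alpha(b,c)&=\alpha(a,b')+\alpha(b',c)
  &&\text{for every $4$-cycle } abcb'.\tag{S}\label{S}
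\end{align}

Now consider enhanced states of degree $2v-3$. An edgeless one arises from
the state with all weights $x^2$ by lowering an exponent three times, at
vertices $a,b,c$ which are not all equal. Hence a $0$-cochain is a
\emph{symmetric function $f\colon V^3\to M$ with $f(a,a,a)=0$}.

A state with one edge $ab$ has $v-1$ components, one of weight $x$ and the
others of weight $x^2$. We denote it by $(ab|c)$, where $c$ is a vertex in
the component of weight $x$; thus $(ab|a)=(ab|b)$. A state with more edges
has at most $v-2$ components, so its degree is too small. The complex
therefore has only two terms, $C^0\to C^1$, and
\begin{equation}\label{d}
(df)(ab|c)=f(a,a,c)+f(a,b,c)+f(b,b,c).
\end{equation}
Indeed, for $c\ne a,b$ the three terms correspond to the factorizations
$1\cdot x^2$, $x\cdot x$, $x^2\cdot1$ of the weight of the edge. For $c=a$
the first term is zero and the other two correspond to $1\cdot x$ and
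$x\cdot1$.

\subsection{Comparison}

\begin{lemma}[\textbf{Main Lemma}]\label{ML}
For every abelian group $M$ there is an isomorphism
$$H^{0,2v-3}_{\A_3}(G;M)\longrightarrow H^1(X;M)\oplus M^N.$$
It sends $f$ to the function $\alpha(a,b)=f(a,a,b)$, $a\sim b$, together with
$N$ further values of $f$.
\end{lemma}

\begin{proof}
A $0$-cochain $f$ consists of its values on three-element sets and of the
function $g(a,c)=f(a,a,c)$, $a\ne c$, which extends $\alpha$. By \eqref{d},
the equations $(df)(ab|a)=0$ are \eqref{A}, and the remaining equations of
$df=0$ are
$$f(a,b,c)=-g(a,c)-g(b,c)\qquad(a\sim b,\ \ c\ne a,b).$$
So the value of $f$ on a three-element set is prescribed once by each edge in
the set, and is free if there is no edge. Any two edges in such a set form a
path $a\sim b\sim c$. Their prescriptions agree if and only if
$g(a,c)+g(b,c)=g(b,a)+g(c,a)$, that is, by \eqref{A},
\begin{equation}
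\alpha(a,b)+\alpha(b,c)=g(c,a)-g(a,c).\tag{P}\label{P}
\end{equation}
Thus a cocycle amounts to $t_0$ free values and a function $g$ which
satisfies \eqref{A} and satisfies \eqref{P} for every path of length two.

The right side of \eqref{P} does not involve $b$, which gives \eqref{S}. For
$a\sim c$ it equals $2\alpha(c,a)$, so that \eqref{P} is exactly \eqref{T}.
Hence $\alpha\in H^1(X;M)$.

Conversely, fix $\alpha\in H^1(X;M)$ and look for its extensions $g$. For
$a\sim c$, equation \eqref{P} holds by \eqref{T}. For $a,c$ at distance two,
its left side is independent of $b$ by \eqref{S}, and both sides change sign
when the path is reversed. So there is just one equation for the pair
$\{a,c\}$: we may choose one of $g(a,c)$, $g(c,a)$ freely, and the other is
then determined. Pairs at greater distance do not occur in \eqref{P}. This
gives $\frac{d_2}{2}+d_{\ge3}$ more free values, and $N$ in all.
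\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (0) is the Main Lemma for $M=\Z$; the group is free because it is a
subgroup of $C^0$.

For $M=\T$ the map of the Main Lemma is a continuous isomorphism of compact
groups, hence a homeomorphism, and $\T^N$ is connected. Apply Proposition
\ref{circle} to the chromatic complex and to the complex
$C^1(X)\to C^2(X)$ of cellular cochains. We get
$$\tor H^{1,2v-3}_{\A_3}(G)\cong\pi_0H^{0,2v-3}_{\A_3}(G;\T)
\cong\pi_0H^1(X;\T)\cong\tor H^2(X;\Z).$$

It remains to compare Euler characteristics. A three-element set spanning $k$
edges contributes one generator to $C^0$ and $k$ generators to $C^1$. The
other generators are the $2E+d_2+d_{\ge3}$ ordered pairs in $C^0$ and the $E$
states $(ab|a)$ in $C^1$. The complex $X$ has $E$ cells of dimension one and
$2t_3+sq$ of dimension two. Therefore
\begin{align}
\rank H^{0,2v-3}_{\A_3}(G)-\rank H^{1,2v-3}_{\A_3}(G)
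 &=t_0-t_2-2t_3+E+d_2+d_{\ge3},\label{euler}\\
\rank H^1(X;\Z)-\rank H^2(X;\Z)&=E-2t_3-sq.\notag
\end{align}
Subtracting and using (0), we obtain
$$\rank H^{1,2v-3}_{\A_3}(G)-\rank H^2(X;\Z)=t_2-\tfrac{d_2}{2}-sq.\qedhere$$
\end{proof}

\begin{remark}
A matrix and its transpose have the same rank and invariant factors. Hence
Theorem \ref{main} also yields its homological version
\cite[Theorem 4.2]{P-P-S}: we have
$H_{0,2v-3}^{\A_3}(G)\cong H_1(X;\Z)\oplus\Z^N$, and $H_{1,2v-3}^{\A_3}(G)$
is free of rank $\rank H_2(X;\Z)+t_2-\frac{d_2}{2}-sq$.
\end{remark}

\begin{remark}
If $f$ is viewed as a linear functional on cubic forms in the vertices, the
right side of \eqref{d} is its value on $c\,(a^2+ab+b^2)$. These are the
polynomials studied modulo $2$ in \cite{D-H-M-O,L-L-O}, and \eqref{P}
corresponds to the polynomial attached to a path in
\cite[Proposition 2.1]{L-L-O}.
\end{remark}

\subsection{Triangles and complete graphs}

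The identification of the torsion with $\pi_0H^1(X;\T)$ is convenient in
examples. We use it to recover Corollaries 4.10 and 4.9 of \cite{P-P-S}.
Two observations are needed. First, subtracting the relations \eqref{T} for
$bca$ and $cab$ gives
\begin{equation}\label{three}
3\alpha(a,b)=3\alpha(b,c)\qquad\text{for every triangle } abc.
\end{equation}
Second, for any $h\colon V\to\frac13\Z/\Z$ the function
$\alpha_h(a,b)=h(b)-h(a)$ lies in $H^1(X;\T)$, because $2$ acts as $-1$ on
its values.

\begin{corollary}\label{triangle}
If $G$ has a triangle, then $\Z_3$ is a direct summand of
$H^{1,2v-3}_{\A_3}(G)$.
\end{corollary}

\begin{proof}
Let $abc$ be a triangle. By \eqref{three}, the continuous homomorphism
$\alpha\mapsto\alpha(a,b)-\alpha(b,c)$ takes values in $\frac13\Z/\Z$, so it
factors through $\pi_0H^1(X;\T)$. Let $h$ be $\frac13$ at $a$ and zero
elsewhere. Then $\alpha_h$ has order three and is sent to $-\frac13$, so the
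homomorphism is onto and splits.
\end{proof}

\begin{corollary}
For $n\ge4$,
$$H^{1,2n-3}_{\A_3}(K_n)\cong
\Z_2\oplus\Z_3^{n-1}\oplus\Z^{\frac{n(n-1)(2n-7)}{6}}.$$
\end{corollary}

\begin{proof}
Let $\alpha\in H^1(X;\T)$. Applying \eqref{three} along the pairs $(a,b)$,
$(b,c)$, $(c,w)$, $(w,b)$, $(b,a)$, for distinct $a,b,c,w$, shows that
$3\alpha(a,b)=3\alpha(b,a)$. Hence $6\alpha=0$, and $3\alpha$ is constant by
\eqref{three}. So $H^1(X;\T)$ is finite and is the sum of its subgroups
killed by $2$ and by $3$. The first consists of the constants $0$ and
$\frac12$. On the second, \eqref{T} says that the sum around each triangle
vanishes, so it consists of the functions $\alpha_h$ and is isomorphic to
$\Z_3^{n-1}$.

In the same way $H^1(X;\Z)=0$. Since $N=0$, we get
$H^{0,2n-3}_{\A_3}(K_n)=0$, and by \eqref{euler} the required rank is
$2\binom n3-\binom n2$.
\end{proof}

\section{Width of the torsion for complete graphs}

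When $H^{1,*}_{\A_3}(G)$ has torsion, the width $w^1_{\A_3}(G)$ is the
difference between the largest and the smallest degree in which torsion
occurs. On the basis of computations, it was conjectured in
\cite[Conjecture 8.6]{P-P-S} that $w^1_{\A_3}(K_n)=0$. We have not found a
proof in the literature. Proposition \ref{circle} applies in every degree,
and it gives one.

\begin{theorem}
For $n\ge3$, the group $H^{1,j}_{\A_3}(K_n)$ has torsion if and only if
$j=2n-3$.
\end{theorem}

\begin{proof}
There is torsion for $j=2n-3$ by Corollary \ref{triangle}. For $j>2n-2$ there
are no states with one edge. For $j=2n-2$ there is exactly one such state for
each edge $ab$, and it is the differential of the edgeless state with weight
$x$ at $a,b$ and $x^2$ elsewhere. So $H^{1,j}_{\A_3}(K_n)=0$ for $j>2n-3$.

Let $j\le2n-4$ and let $f$ be a $0$-cocycle of degree $j$ with values in
$\T$. Fix two vertices and the weights of all the others, and write $f[y,z]$
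for the value of $f$ when the two vertices have weights $y$ and $z$. The two
vertices are adjacent, so whenever the states involved have degree $j$,
$$f[1,1]=0,\qquad f[x,x]=-f[1,x^2]-f[x^2,1].$$
By the first equation, $f$ vanishes on states with at least two weights $1$.
Any other edgeless state of degree $j\le2n-4$ has at least two weights $x$,
and the second equation expresses its value through states with one more
weight $1$. By descending induction on the number of weights $1$, we get
$f=0$. Thus $H^{0,j}_{\A_3}(K_n;\T)=0$, and $H^{1,j}_{\A_3}(K_n)$ is torsion
free by Proposition \ref{circle}.
\end{proof}

\end{document}
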